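\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\sca}[1]{\langle#1\rangle}

\begin{document}

\title{Distance constants for Schur idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the range of a Schur idempotent of norm at most $\gamma$, over an arbitrary masa, is completely hyperreflexive with constant at most $\exp(C\gamma\sqrt{\log 2\gamma})$. The estimate previously available was doubly exponential, and examples show that exponential growth in $\gamma$ is unavoidable. For operators of rank one we obtain an estimate of the exact order. It implies that a Boolean matrix of Schur norm at most $\gamma$ has a constant submatrix of relative size $\exp(-C\gamma)$, which is optimal up to the value of $C$.
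\end{abstract}

\maketitle

\section{Introduction}\label{s_intro}

Arveson \cite{arv} showed that the distance from an operator to a nest algebra can be read off from those corners of the operator on which the algebra vanishes. A space for which this remains true up to a multiplicative constant is called \emph{hyperreflexive}. Among bimodules over a maximal abelian selfadjoint algebra (masa), natural candidates are the ranges of \emph{Schur idempotents}, the weak* continuous bimodule projections. Eleftherakis, Levene and Todorov \cite{elt} proved that the Schur idempotents with hyperreflexive range form a lattice, which contains the Boolean lattice generated by the contractive idempotents. They asked whether it contains every Schur idempotent \cite[Question~3.13]{elt}.

Much has since been learned about Boolean matrices of Schur norm at most $\gamma$. Balla, Hambardzumyan and Tomon \cite{bht} found in every such matrix a constant submatrix of relative size $2^{-O(\gamma^3)}$, and showed that one cannot expect more than $2^{-\Omega(\gamma)}$. Building on work of Goh and Hatami \cite{gh}, Beke, Goh, Hatami, Jaffe and Naylor \cite{bghjn} then settled a problem of Katavolos and Paulsen \cite{kp}: every Schur idempotent of norm at most $\gamma$ is a signed sum of $m\leq 2^{O(\gamma^4)}$ contractive ones. (The exponent $4$ was first obtained by Carenini; see the account in \cite{bghjn}.) Together with \cite{elt}, this shows that every Schur idempotent has hyperreflexive range. Applying the estimates of \cite{elt} to the at most $2^m$ atoms generated by the summands gives the constant $4^m=\exp(2^{O(\gamma^4)})$.

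In this article we determine the growth of the constant up to a factor $\sqrt{\log\gamma}$ in the exponent. If $\kappa(\gamma)$ is the supremum of the complete hyperreflexivity constants of the ranges of Schur idempotents of norm at most $\gamma$, then, for large $\gamma$ and absolute constants $C_0,C_1>0$,
\begin{equation}\label{eq_main}
\exp(C_0\gamma)\leq\kappa(\gamma)\leq\exp\big(C_1\gamma\sqrt{\log\gamma}\,\big).
\end{equation}
The upper bound is our main result (Theorem \ref{t_main}); its proof does not use a decomposition into contractive idempotents. The lower bound follows from the example in \cite{bht}. We have not been able to remove the factor $\sqrt{\log\gamma}$ in general. We do remove it from the underlying inequality for operators of rank one, and this closes the gap between the two bounds of \cite{bht} (Corollary \ref{c_mono}).

Section \ref{s_prel} contains notation and a reduction to matrices. In Section \ref{s_bs}, we prove two rigidity results for families of vectors whose inner products form a centred Boolean matrix: quadratic forms in such vectors cannot all be well concentrated, unless the vectors vanish.

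In Section \ref{s_ef}, we weight a given operator by Gaussian functions of the vectors in a factorisation of the idempotent, and choose the factorisation that maximises the weighted norm. Maximality forces exactly the concentration which Section \ref{s_bs} excludes. The main theorem is deduced in Section \ref{s_hr}, and is applied to spans, intersections and tensor products in Section \ref{s_sit}.

Several ingredients have antecedents. Making progress by shortening the vectors of a factorisation is central to \cite{bht,gh,bghjn}. For Boolean functions on $\mathbb F_2^n$, Shpilka, Tal and Volk \cite{stv} played the quadratic identity satisfied by the function against its spectral norm, and Tsang, Wong, Xie and Zhang \cite{twxz} obtained in this way the analogue of Corollary \ref{c_mono}. Lemma \ref{l_tilt} is in the spirit of the density decrement of \cite{st} and the entropy-efficient decompositions of \cite{eldan}, and the iteration in Lemma \ref{l_conc} resembles the Herbst argument \cite{ledoux}.

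\section{Preliminaries}\label{s_prel}

Let $H$ be a separable Hilbert space and $\cl D\subseteq\cl B(H)$ a masa. For a subspace $\cl X\subseteq\cl B(H)$ and $T\in\cl B(H)$, let $d(T,\cl X)$ be the distance from $T$ to $\cl X$, and let $\alpha(T,\cl X)=\sup_{\|\xi\|=1}\inf_{X\in\cl X}\|(T-X)\xi\|$. The \emph{hyperreflexivity constant} $k(\cl X)$ is the least $k$ with $d(\cdot,\cl X)\leq k\,\alpha(\cdot,\cl X)$, and $k_c(\cl X)=k(\cl X\bar\otimes\cl B(\ell^2))$. For a $\cl D$-bimodule we have \cite[Remark~2.1]{elt}
\begin{equation}\label{eq_alpha}
\alpha(T,\cl X)=\sup\{\|QTP\| : P,Q\in\cl D\text{ projections},\ Q\cl XP=\{0\}\}.
\end{equation}

A \emph{Schur idempotent} is a weak* continuous idempotent $\cl D$-bimodule map $\Phi$ on $\cl B(H)$. Following \cite{elt}, we write $\Phi^\perp=\id-\Phi$ and let $\lambda(\Phi)$ be the least constant for which
\[\|\Phi^\perp(T)\|\leq\lambda(\Phi)\,\alpha(T,\ran\Phi),\qquad T\in\cl B(H).\]
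We set $\lambda_c(\Phi)=\lambda(\Phi\otimes\id)$. Clearly $k(\ran\Phi)\leq\lambda(\Phi)$ and $k_c(\ran\Phi)\leq\lambda_c(\Phi)$.

Identify $\cl D$ with $L^\infty(\Omega)$ acting on $L^2(\Omega)$. By Haagerup's theorem (see \cite{smith,kp}), $\|\Phi\otimes\id\|=\|\Phi\|$, and $\Phi$ multiplies the kernels of Hilbert--Schmidt operators by a function $\sca{a(s),b(t)}$, where $a,b:\Omega\to\ell^2$ are measurable and $\|a\|^2,\|b\|^2\leq\|\Phi\|$. The following consequence is known; compare \cite{kp,bghjn}.

\begin{lemma}\label{l_disc}
Let $\gamma\geq1$ and let $\Phi$ be a Schur idempotent with $\|\Phi\|\leq\gamma$. There are countable partitions $(P_x)$ and $(Q_y)$ of the identity into projections of $\cl D$, and vectors $u_x,v_y$ of length at most $\sqrt\gamma$ in a real Hilbert space, such that $Z(x,y)=\sca{u_x,v_y}\in\{0,1\}$ and
\[\Phi(Q_yTP_x)=Z(x,y)\,Q_yTP_x,\qquad T\in\cl B(H).\]
\end{lemma}

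\begin{proof}
We may take the measure on $\Omega$ to be finite. The function $\sca{a(s),b(t)}$ is almost everywhere $0$ or $1$, so we may regard $\ell^2$ as a real Hilbert space. Up to a null set, partition $\Omega$ into countably many sets of positive measure on each of which $a$ varies by at most $1/(4\sqrt\gamma)$, and do the same for $b$. On a product of two cells, $\sca{a,b}$ varies by at most $1/2$ and is therefore constant almost everywhere. Let $P_x,Q_y$ be the projections of the cells and $u_x,v_y$ the averages of $a,b$ over them. The formula holds for Hilbert--Schmidt operators, and hence in general.
\end{proof}

In Sections \ref{s_bs} and \ref{s_ef} all spaces are real and finite dimensional, and scalars are identified with multiples of the identity matrix. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$. For $S\geq0$ we put $|B|_S=\|BS^{1/2}\|_2$; thus $|B|_S^2=\tr SB^2$ if $B$ is symmetric. We use the Golden--Thompson inequality $\tr e^{D+E}\leq\tr e^De^E$ for symmetric matrices, and the entropy inequality
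\begin{equation}\label{eq_ent}
\bE_{\mu'}f\leq\Ent(\mu'|\mu)+\log\bE_\mu e^f
\end{equation}
for probability measures, where $\Ent(\mu'|\mu)=\bE_{\mu'}\log(d\mu'/d\mu)$.

\section{Boolean systems}\label{s_bs}

In this section, we prove the two rigidity results on which the paper rests. The first shows that a Boolean system with concentrated quadratic forms is very sparse, and the second deals with sparse systems.

\begin{definition}\label{d_bs}
Let $\Gamma\geq1$. A \emph{Boolean system of size $\Gamma$} consists of finite probability spaces $(X,\mu)$ and $(Y,\nu)$, all of whose points have positive mass, and maps $u:X\to\bR^N$, $v:Y\to\bR^N$ with the following properties.

(a) $|u|^2,|v|^2\leq\Gamma$, and $\bE_\mu uu^{t}=\bE_\nu vv^{t}$. This matrix is denoted by $\Sigma$.

(b) There are a set $X_0\subseteq X$ with $m=\mu(X_0)\geq1/2$ and sets $X_y\subseteq X_0$, $y\in Y$, such that, with $b_y=\mu(X_y)/m$,
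\[W(x,y):=\sca{u_x,v_y}=1_{X_y}(x)-b_y1_{X_0}(x).\]
\end{definition}

Replacing $X_y$ by $X_0\setminus X_y$ and $v_y$ by $-v_y$ does not change any quadratic form in $v$. We therefore assume throughout this section that $b_y\leq1/2$ for all $y$. For fixed $y$,
\begin{equation}\label{eq_mom}
\begin{gathered}
\bE_\mu W^2=\sca{\Sigma v_y,v_y}=mb_y(1-b_y),\\
\bE_\mu|W|=2\,\bE_\mu W^2,\qquad \bE_\mu W^3=(1-2b_y)\,\bE_\mu W^2.
\end{gathered}
\end{equation}
Let $\sigma_1\geq\sigma_2\geq\cdots$ be the eigenvalues of $\Sigma$, let $n(t)$ be the number of those that are at least $t$, and let $\rho=\tr\Sigma^2$. Then $\tr\Sigma\leq\Gamma$ and, with respect to $\mu\times\nu$, we have $\bE W^2=\rho$ and $\bE|W|=2\rho$.

For probability measures $\mu'$ on $X$ and $\nu'$ on $Y$, let $W_{\mu',\nu'}:L^2(\nu')\to L^2(\mu')$ be the integral operator with kernel $W$, and put
\[h(\mu',\nu')=\Ent(\mu'|\mu)+\Ent(\nu'|\nu).\]

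\begin{lemma}\label{l_tilt}
For each $\tau\in2^{\mathbb Z}$ there are probability measures $\mu_\tau,\nu_\tau$ such that $W_{\mu_\tau,\nu_\tau}$ has at most three singular values greater than $\tau$, and
\[\sum_{\tau\in2^{\mathbb Z}}\tau\,h(\mu_\tau,\nu_\tau)\leq4\rho.\]
\end{lemma}

\begin{proof}
Let $Z_0(x,y)=1_{X_y}(x)$. Choose $(\mu_\tau,\nu_\tau)$ to minimise $\bE_{\mu'\times\nu'}Z_0+\tau h(\mu',\nu')$, and call the minimum $V(\tau)$. Then $0\leq V(\tau)\leq\bE_{\mu\times\nu}Z_0\leq2\rho$ by (\ref{eq_mom}), and $V(\tau/2)\leq V(\tau)-\frac\tau2h(\mu_\tau,\nu_\tau)$. Summing over $\tau$ gives the inequality.

The minimisers have full support, because $t\log t$ has infinite slope at $0$. Perturb them to $(1+sf)\mu_\tau$ and $(1+sg)\nu_\tau$, where $f$ and $g$ have mean zero. The coefficient of $s^2$ is non-negative, that is,
\[\bE_{\mu_\tau\times\nu_\tau}\,Z_0(x,y)f(x)g(y)+\tfrac\tau2\big(\|f\|_{\mu_\tau}^2+\|g\|_{\nu_\tau}^2\big)\geq0.\]
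So the compression of the operator with kernel $Z_0$ to the functions of mean zero has norm at most $\tau$. It differs from $W_{\mu_\tau,\nu_\tau}$ by an operator of rank at most three.
\end{proof}

\begin{definition}
Let $\delta,\theta>0$. A Boolean system is \emph{$(\delta,\theta)$-concentrated} if $\|\Sigma\|\leq\delta$ and, for every symmetric $B$ with $\|B\|\leq1/\delta$,
\begin{equation}\label{eq_conc}
\log\bE_\mu e^{\sca{Bu,u}}\leq\tr\Sigma B+\delta\,|B|_{\Sigma+\theta}^2,
\end{equation}
and the same inequality holds for $v$ and $\nu$.
\end{definition}

\begin{lemma}\label{l_stable}
In a $(\delta,\theta)$-concentrated system, for all $\mu',\nu'$ and $\tau\geq\theta$, the operator $W_{\mu',\nu'}$ has at least $n(64\tau)-4\delta h(\mu',\nu')/\tau$ singular values greater than $\tau$.
\end{lemma}

\begin{proof}
Let $\Sigma_u'=\bE_{\mu'}uu^t$, $S=\Sigma+\theta$ and $S'=\Sigma_u'+\theta$. Let $J$ be the positive definite matrix with $JSJ=S'$, namely $J=S^{-1/2}(S^{1/2}S'S^{1/2})^{1/2}S^{-1/2}$, and put $B=(2\delta)^{-1}(J-1)(J+1)^{-1}$. By (\ref{eq_ent}) and (\ref{eq_conc}),
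\[\frac{|J-1|_S^2}{2\delta}=\tr(S'-S)B\leq\Ent(\mu'|\mu)+\delta|B|_S^2\leq\Ent(\mu'|\mu)+\frac{|J-1|_S^2}{4\delta}.\]
Thus $\|(J-1)S^{1/2}\|_2^2\leq4\delta\Ent(\mu'|\mu)$, and $(J-1)S^{1/2}$ has at most $4\delta\Ent(\mu'|\mu)/\tau$ singular values greater than $\sqrt\tau$.

We have $JS^{1/2}=(S')^{1/2}O_u$ with $O_u$ orthogonal. Both $S^{1/2}-\Sigma^{1/2}$ and $(S')^{1/2}-(\Sigma_u')^{1/2}$ have norm at most $\sqrt\theta\leq\sqrt\tau$. Hence
\[(\Sigma_u')^{1/2}O_u=\Sigma^{1/2}+F_u+R_u,\]
where $\|F_u\|\leq3\sqrt\tau$ and $R_u$ has rank at most $4\delta\Ent(\mu'|\mu)/\tau$. The same holds for $v$.

The non-zero singular values of $W_{\mu',\nu'}$ are those of $O_u^t(\Sigma_u')^{1/2}(\Sigma_v')^{1/2}O_v$. This matrix differs from $G=(\Sigma^{1/2}+F_u)^t(\Sigma^{1/2}+F_v)$ by a matrix of rank at most $4\delta h(\mu',\nu')/\tau$. If $z$ is a unit vector in the spectral subspace of $\Sigma$ for $[64\tau,\infty)$, then $s=|\Sigma^{1/2}z|\geq8\sqrt\tau$, so
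\[\sca{Gz,z}\geq s^2-6s\sqrt\tau-9\tau\geq7\tau.\]
Therefore $G$ has at least $n(64\tau)$ singular values greater than $\tau$.
\end{proof}

\begin{proposition}\label{p_dense}
If a Boolean system of size $\Gamma$ is $(\delta,\theta)$-concentrated and $\delta\leq2^{-20}$, then $\tr\Sigma^2\leq256\,\theta\Gamma$.
\end{proposition}

\begin{proof}
We may assume that $\sigma_1\geq\theta$. Let $z$ be a unit eigenvector for $\sigma_1$. Taking $B=szz^t$ in (\ref{eq_conc}) and letting $s\to0$, we see that $\sca{u,z}^2$ has variance at most $2\delta(\sigma_1+\theta)$. Hence $\bE\sca{u,z}^4\leq4\delta\sigma_1+\sigma_1^2\leq5\delta\sigma_1$, and likewise for $v$. Since $|W|\leq1$, H\"older's inequality gives
\[\sigma_1^2=\bE\,W\sca{u,z}\sca{v,z}\leq(2\rho)^{3/4}(5\delta\sigma_1)^{1/2},\]
so $\sigma_1^2\leq2(5\delta)^{2/3}\rho$.

By Lemmas \ref{l_tilt} and \ref{l_stable}, $n(64\tau)-3\leq4\delta h(\mu_\tau,\nu_\tau)/\tau$ for all $\tau\in2^{\mathbb Z}$ with $\tau\geq\theta$. Every $\sigma_i\geq128\theta$ lies in $[64\tau,128\tau)$ for one such $\tau$. Therefore
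\[\sum_{i\geq4,\ \sigma_i\geq128\theta}\sigma_i^2\leq\sum_\tau(128\tau)^2\,\frac{4\delta h(\mu_\tau,\nu_\tau)}\tau\leq2^{18}\delta\rho.\]
The eigenvalues below $128\theta$ contribute at most $128\theta\Gamma$ to $\rho$. Altogether,
\[\rho\leq\big(6(5\delta)^{2/3}+2^{18}\delta\big)\rho+128\theta\Gamma\leq\tfrac12\rho+128\theta\Gamma.\qedhere\]
\end{proof}

\begin{proposition}\label{p_sparse}
Suppose that a Boolean system of size $\Gamma$ satisfies $\|\Sigma\|\leq1/(16\Gamma)$ and
\begin{equation}\label{eq_low}
\bE_\mu\sca{Bu,u}^2\leq\tfrac1{25}|B|_\Sigma^2,\qquad\bE_\nu\sca{Bv,v}^2\leq\tfrac1{25}|B|_\Sigma^2
\end{equation}
for all symmetric $B$ of rank at most $625\Gamma^4$. Then $\Sigma=0$.
\end{proposition}

\begin{proof}
Suppose that $\Sigma\neq0$. The maps $u$ and $v$ take values in the range of $\Sigma$. We work in that space, with coordinates $u^i,v^i$ in an orthonormal basis of eigenvectors, so that all $\sigma_i$ are positive. Let $s_{ijk}=\bE u^iu^ju^k$ and $t_{ijk}=\bE v^iv^jv^k$, and let $|s|,|t|$ be the Euclidean norms of these symmetric tensors. By (\ref{eq_mom}), $b_y/4\leq\|\Sigma\|\Gamma\leq1/16$, and so
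\begin{equation}\label{eq_st}
\rho/2\leq\bE W^3=\sum s_{ijk}t_{ijk}\leq|s|\,|t|.
\end{equation}

For $y\in Y$, define a symmetric matrix $B_y$ by
\[(B_y)_{ij}=\sum_k\frac{s_{ijk}\,v_y^k}{\sigma_i+\sigma_j+\sigma_k}.\]
Since $\bE v^kv^l=\sigma_k\delta_{kl}$ and $s$ is symmetric,
\begin{align}
\bE\,W(x,y)\sca{B_yu_x,u_x}&=\sum\frac{s_{ijk}^2\,\sigma_k}{\sigma_i+\sigma_j+\sigma_k}=\frac{|s|^2}3,\label{eq_third}\\
\bE_\nu|B_y|_\Sigma^2&=\sum\frac{s_{ijk}^2\,\sigma_i\sigma_k}{(\sigma_i+\sigma_j+\sigma_k)^2}\leq\frac{|s|^2}4.\label{eq_quarter}
\end{align}

We claim that $\|B_y\|_2\leq\Gamma$ for every $y$. Given a symmetric $F$ and $r\geq0$, put $F_r=e^{-r\Sigma}Fe^{-r\Sigma}$ and $z_r=e^{-r\Sigma}v_y$. Using $\sca{F_ru,u}^2\leq\Gamma|F_ru|^2$, we obtain
\begin{align*}
\tr FB_y&=\int_0^\infty\bE_\mu\sca{F_ru,u}\sca{u,z_r}\,dr\\
&\leq\Big(\Gamma\int_0^\infty|F_r|_\Sigma^2\,dr\Big)^{1/2}\Big(\int_0^\infty\sca{\Sigma z_r,z_r}\,dr\Big)^{1/2}.
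\end{align*}
The last two integrals equal $\|F\|_2^2/4$ and $|v_y|^2/2$, which proves the claim.

Let $B_y'$ be the spectral part of $B_y$ for the eigenvalues of modulus greater than $1/(25\Gamma)$. By the claim, $B_y'$ has rank at most $625\Gamma^4$. Moreover, $|B_y'|_\Sigma\leq|B_y|_\Sigma$ and $|\sca{(B_y-B_y')u,u}|\leq1/25$. Now (\ref{eq_low}), (\ref{eq_third}) and (\ref{eq_quarter}) give
\[\frac{|s|^2}3\leq\sqrt\rho\,\Big(\frac1{25}\bE_\nu|B_y|_\Sigma^2\Big)^{1/2}+\frac{\bE|W|}{25}\leq\frac{\sqrt\rho\,|s|}{10}+\frac{2\rho}{25},\]
whence $|s|\leq\frac23\sqrt\rho$. The argument is symmetric in $u$ and $v$, so also $|t|\leq\frac23\sqrt\rho$. This contradicts (\ref{eq_st}).
\end{proof}

\section{Extremal factorisations}\label{s_ef}

In this section, we prove the matrix version of the main theorem. We fix finite sets $X,Y$, a number $\gamma\geq1$ and a matrix $Z:X\times Y\to\{0,1\}$ that has a factorisation
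\begin{equation}\label{eq_fact}
Z(x,y)=\sca{u_x^0,v_y^0},\qquad u_x^0,v_y^0\in\bR^N,\qquad|u_x^0|^2,|v_y^0|^2\leq\gamma.
\end{equation}
We also fix a non-zero linear map $T:\bR^X\to\bR^Y$. Let $\beta(T)$ be the largest norm of a compression of $T$ to a rectangle $X'\times Y'$ on which $Z$ is constant.

Let $M$ be a sufficiently large absolute constant; the letter $C$ denotes absolute constants that do not depend on $M$. Put
\[\Gamma=8\gamma,\qquad\theta=(M\gamma)^{-16},\qquad\ell=\log\frac1\theta,\qquad L=M\sqrt\ell,\qquad c=\frac L{4\ell}.\]
In particular, $\ell\geq64$. For a symmetric $N\times N$ matrix $D$ with $\|D\|\leq2\ell$, let
\[A(D)=L-cD\geq L/2,\qquad p(D)=\theta\tr(e^D-D-1)\geq0.\]

\begin{definition}
A \emph{frame} consists of sets $X_0\subseteq X$, $Y_0\subseteq Y$, maps $u:X\to\bR^N$, $v:Y\to\bR^N$ vanishing off $X_0$ and $Y_0$ respectively, and symmetric matrices $D_1,D_2$ of norm at most $2\ell$, such that
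\[\text{for each $y\in Y_0$, $\ Z(x,y)-\sca{u_x,v_y}$ does not depend on $x\in X_0$.}\]
Its \emph{weights} are the functions
\[w_1=\begin{cases}e^{-\sca{A(D_1)u,u}}&\text{on }X_0,\\e^{-4L\gamma}&\text{off }X_0,\end{cases}\qquad
w_2=\begin{cases}e^{-\sca{A(D_2)v,v}}&\text{on }Y_0,\\e^{-4L\gamma}&\text{off }Y_0,\end{cases}\]
regarded as diagonal matrices. Its \emph{penalty} is $\pi=c\,p(D_1)+c\,p(D_2)$, and its \emph{value} is $e^{-\pi}\|w_2Tw_1\|$.
\end{definition}

The value does not decrease when the weights increase. The factorisation (\ref{eq_fact}), with $D_1=D_2=0$, thus gives a frame of value at least $e^{-2L\gamma}\|T\|$. If $|u_x|^2>\Gamma$, then $w_1(x)<e^{-4L\gamma}$, and removing $x$ from $X_0$ increases its weight; the same applies to $Y_0$. The frames with $|u|^2,|v|^2\leq\Gamma$ form a compact set. So one of them has maximal value among \emph{all} frames, and we fix it from now on. Writing $T'=w_2Tw_1$, we have
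\begin{equation}\label{eq_lower}
\|T'\|\geq e^{-2L\gamma}\|T\|.
\end{equation}

Choose unit vectors $\xi,\eta$ with $T'\xi=\|T'\|\eta$. Let $\mu=\xi^2$ and $\nu=\eta^2$, viewed as probability measures on the supports of $\xi$ and $\eta$. The isometries $f\mapsto f\xi$ and $g\mapsto g\eta$ compress $T'/\|T'\|$ to a contraction
\[K:L^2(\mu)\to L^2(\nu),\qquad K1=1,\quad K^*1=1.\]
Suppose that another frame has weights $e^\varphi w_1$, $e^\psi w_2$ and penalty $\pi+\Delta$. By maximality,
\begin{equation}\label{eq_max}
\|e^\psi Ke^\varphi\|\leq e^\Delta.
\end{equation}
Applying this operator to $e^{-\varphi}$, and its adjoint to $e^{-\psi}$, we obtain
\begin{equation}\label{eq_max2}
\|e^\psi\|_\nu\leq e^\Delta\|e^{-\varphi}\|_\mu,\qquad\|e^\varphi\|_\mu\leq e^\Delta\|e^{-\psi}\|_\nu.
\end{equation}
We use three ways of producing other frames: translating $u$ on $X_0$, changing $D_1$ or $D_2$, and replacing $(u,v)$ by $(Gu,G^{-1}v)$ with $G$ symmetric and invertible.

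\begin{lemma}\label{l_first}
The maps $u$ and $v$ form a Boolean system of size $\Gamma$ over $\mu$ and $\nu$. Moreover, $\|\Sigma\|\leq1/(2L)$ and $D_1=D_2=\log(1+\Sigma/\theta)$, a matrix of norm at most $3\ell/2$.
\end{lemma}

\begin{proof}
Write $\Sigma_u=\bE_\mu uu^t$, $\Sigma_v=\bE_\nu vv^t$ and $A_i=A(D_i)$. Since $\|T'\|\xi=w_1T^*w_2\eta$, inequality (\ref{eq_lower}) gives $\mu(X\setminus X_0)\leq e^{-4L\gamma}\leq1/2$.

Replace $u$ by $u-sz$ on $X_0$, where $z\in\bR^N$. Then $\psi=0$, $\Delta=0$ and $\varphi=2s\sca{A_1z,u}-s^2\sca{A_1z,z}1_{X_0}$, so (\ref{eq_max2}) gives
\[1\geq\bE e^{2\varphi}=1+4s\,\bE\sca{A_1z,u}+s^2\big(8\,\bE\sca{A_1z,u}^2-2\mu(X_0)\sca{A_1z,z}\big)+O(s^3).\]
Hence $\bE u=0$ and $4A_1\Sigma_uA_1\leq A_1$, so that $\|\Sigma_u\|\leq1/(2L)$. As $\bE u=0$, Definition \ref{d_bs}(b) holds with $X_y=\{x\in X_0:Z(x,y)=1\}$ for $y\in Y_0$ and $X_y=\emptyset$ otherwise, all sets being intersected with the support of $\mu$.

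Next replace $D_1$ by another matrix $D$. By (\ref{eq_max2}) and Jensen's inequality, $\tr\Sigma_u(D-D_1)\leq p(D)-p(D_1)$. So $D_1$ maximises the strictly concave function $\tr\Sigma_uD-p(D)$ on the ball $\|D\|\leq2\ell$. The critical point $\log(1+\Sigma_u/\theta)$ has norm at most $\log(1+\Gamma/\theta)\leq3\ell/2$, and therefore equals $D_1$. Similarly, $D_2=\log(1+\Sigma_v/\theta)$.

Finally, use $G=1+sF$ with $F$ symmetric. The terms of first order in (\ref{eq_max2}) give $\tr F(A_1\Sigma_u+\Sigma_uA_1)=\tr F(A_2\Sigma_v+\Sigma_vA_2)$. Thus $f(\Sigma_u)=f(\Sigma_v)$, where $f(t)=t(L-c\log(1+t/\theta))$. On $[0,\Gamma]$ we have $f'\geq L/2-c>0$, and so $\Sigma_u=\Sigma_v$.
\end{proof}

\begin{lemma}\label{l_end}
If $\Sigma=0$, then $\|T\|\leq4e^{2L\gamma}\beta(T)$.
\end{lemma}

\begin{proof}
Let $X_1$ be the intersection of $X_0$ with the support of $\xi$. Then $u=0$ on $X_1$, so for $y\in Y_0$ the value $Z(x,y)$ does not depend on $x\in X_1$. Thus $X_1\times Y_0$ is the union of two rectangles on which $Z$ is constant. The weights are at most $1$, and equal $e^{-4L\gamma}$ off $X_0$ and $Y_0$. Hence
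\[e^{-2L\gamma}\|T\|\leq\sca{T'\xi,\eta}\leq2\beta(T)+2e^{-4L\gamma}\|T\|\leq2\beta(T)+\tfrac12e^{-2L\gamma}\|T\|.\qedhere\]
\end{proof}

It remains to verify the hypotheses of Propositions \ref{p_dense} and \ref{p_sparse}. Write $D=D_1=D_2$, $A=A(D)$ and $S=\Sigma+\theta=\theta e^D$. These matrices commute, and $L/2\leq A\leq L$. By the Golden--Thompson inequality, for symmetric $E$,
\begin{equation}\label{eq_gt}
p(D+E)-p(D)\leq\tr S(e^E-1)-\theta\tr E=\tr\Sigma E+\tr S(e^E-1-E).
\end{equation}
For a symmetric $B$, the matrix $F=\cl L(B)=\int_0^\infty e^{-rA}Be^{-rA}\,dr$ solves $AF+FA=B$. The map $\cl L$ has norm at most $1/L$ for each of $\|\cdot\|$, $|\cdot|_S$ and $|\cdot|_\Sigma$.

The next lemma passes an exponential moment back and forth between $X$ and $Y$ about $\sqrt\ell$ times. It is this step that dictates the choice $L=M\sqrt\ell$.

\begin{lemma}\label{l_conc}
The system is $(C/M,\theta)$-concentrated.
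\end{lemma}

\begin{proof}
For symmetric $B$, let $\Lambda(B)$ be the larger of $\log\|e^{\sca{Bu,u}}\|_\mu$ and $\log\|e^{\sca{Bv,v}}\|_\nu$. It suffices to show that
\begin{equation}\label{eq_Lam}
\Lambda(B)\leq\tr\Sigma B+\frac CM|B|_S^2\qquad\text{whenever }\|B\|\leq M,
\end{equation}
since (\ref{eq_conc}) follows on applying this to $B/2$. Let $n=\lceil\sqrt\ell\,\rceil$ and $B_j=jB/n$, and fix $0\leq j<n$.

The map $F\mapsto\cl L(B_j-FAF)$ is a strict contraction of the ball $\|F\|\leq2/\sqrt\ell$ of symmetric matrices into itself. Let $F$ be its fixed point and $G=1+F$. Then $GAG=A+B_j$. Also $|F|_S\leq|B|_S/L+\|F\|\,|F|_S$, so $|F|_S\leq2|B|_S/L$. Define $E$ by
\[cE=GB_{j+1}G-B_j=\frac Bn+R,\qquad R=FB_{j+1}+B_{j+1}F+FB_{j+1}F.\]
The bounds on $F$, together with $M/L=1/\sqrt\ell$, give
\[\|R\|\leq\frac{5M}{\sqrt\ell},\qquad|R|_S\leq\frac{5|B|_S}{\sqrt\ell},\qquad|\tr\Sigma R|\leq2|F|_S|B|_S+M|F|_S^2\leq\frac{5|B|_S^2}L.\]
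As $c=M/(4\sqrt\ell)$, we get $\|E\|\leq24$, and hence $\|D+E\|\leq2\ell$.

Consider the frame with vectors $Gu$, $G^{-1}v$ and matrices $D$, $D+E$. We have $GAG=A+B_j$ and $G^{-1}(A-cE)G^{-1}=A-B_{j+1}$, so
\[\varphi=-\sca{B_ju,u},\qquad\psi=\sca{B_{j+1}v,v}.\]
By (\ref{eq_gt}), the bound $\|E\|\leq24$ and the identity $c\ell=L/4$,
\[\Delta\leq\tr\Sigma(cE)+\frac Cc|cE|_S^2\leq\frac{\tr\Sigma B}n+\frac CL|B|_S^2.\]
Apply (\ref{eq_max2}) to this frame, and to the one in which the roles of $u$ and $v$ are exchanged. This yields
\[\Lambda(B_{j+1})\leq\Lambda(B_j)+\frac{\tr\Sigma B}n+\frac CL|B|_S^2.\]
Since $\Lambda(0)=0$ and $n/L\leq2/M$, summing over $j$ gives (\ref{eq_Lam}).
\end{proof}

For large $M$, Proposition \ref{p_dense} now applies, and shows that
\begin{equation}\label{eq_small}
\|\Sigma\|\leq\|S\|\leq17\sqrt{\theta\Gamma}\leq\frac1{16\Gamma}.
\end{equation}

\begin{lemma}\label{l_low}
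The inequalities \textup{(\ref{eq_low})} hold for all symmetric $B$ of rank at most $625\Gamma^4$.
\end{lemma}

\begin{proof}
We treat $q=\sca{Bu,u}$; the argument for $v$ is the same, with $K^*$ in place of $K$. We show first that $K$ almost preserves the norm of $q$, and then that it almost halves it.

Let $F=\cl L(B)$ and $R=F^2A+FAF+AF^2$. For the frame given by $G=1+sF$, we have $\Delta=0$ and
\[\varphi=-s\sca{Bu,u}-s^2\sca{FAFu,u},\qquad\psi=s\sca{Bv,v}-s^2\sca{Rv,v}+O(s^3).\]
The functions $f=q-\tr\Sigma B$ and $g=\sca{Bv,v}-\tr\Sigma B$ have mean zero. By (\ref{eq_max}),
\begin{align*}
1-s^2\sca{Kf,g}&=\sca{K(1-sf),1+sg}\leq\|e^{-\varphi}(1-sf)\|_\mu\,\|e^{-\psi}(1+sg)\|_\nu\\
&=1+s^2\big(\tr\Sigma(FAF+R)-\tfrac12\|f\|_\mu^2-\tfrac12\|g\|_\nu^2\big)+O(s^3).
\end{align*}
Now $\tr\Sigma(FAF+R)\leq4L|F|_\Sigma^2\leq4|B|_\Sigma^2/L$. Since $K$ preserves constants and means,
\begin{equation}\label{eq_share}
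\|q\|_\mu^2-\|Kq\|_\nu^2=\|f\|_\mu^2-\|Kf\|_\nu^2\leq\|f\|_\mu^2+\|g\|_\nu^2-2\sca{Kf,g}\leq\frac8L|B|_\Sigma^2.
\end{equation}

Next let $\Pi$ be the projection onto the range of $B$, and replace $D_1$ by $D+\frac\ell8\Pi$. Then $\psi=0$ and $\varphi=\frac L{32}|\Pi u|^2$. By (\ref{eq_gt}) and (\ref{eq_small}), for large $M$,
\[\Delta\leq c\,\theta^{-1/8}\tr S\Pi\leq CM\theta^{3/8}\Gamma^{9/2}\leq1.\]
Thus $\|Ke^\varphi\|\leq e$. Let $U$ be the set where $|\Pi u|^2\geq64/L$. On $U$ we have $\varphi\geq2$, so $\|K(q1_U)\|_\nu\leq\frac12\|q\|_\mu$. Off $U$ we have $q^2=\sca{Bu,\Pi u}^2\leq64|Bu|^2/L$, and $\bE|Bu|^2=|B|_\Sigma^2$. Hence
\[\|Kq\|_\nu\leq\tfrac12\|q\|_\mu+8L^{-1/2}|B|_\Sigma.\]
Combining this with (\ref{eq_share}), we get $\|q\|_\mu\leq22L^{-1/2}|B|_\Sigma$, which is at most $|B|_\Sigma/5$ for large $M$.
\end{proof}

\begin{theorem}\label{t_matrix}
There is an absolute constant $C$ such that, whenever a Boolean matrix $Z$ satisfies \textup{(\ref{eq_fact})} with $\gamma\geq1$, we have

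\textup{(i)} $\|T\|\leq\exp(C\gamma\sqrt{\log2\gamma})\,\beta(T)$ for every real matrix $T$;

\textup{(ii)} $\|T\|\leq\exp(C\gamma)\,\beta(T)$ for every real matrix $T$ of rank one.
\end{theorem}

\begin{proof}
(i) By (\ref{eq_small}), Lemma \ref{l_low} and Proposition \ref{p_sparse}, $\Sigma=0$. Lemma \ref{l_end} gives the claim, because $L=4M\sqrt{\log M\gamma}$ and $M$ is an absolute constant.

(ii) Repeat the construction with $L=2^{20}$ and without the matrices $D_1,D_2$, so that $A_1=A_2=L$ and there is no penalty. The proofs of Lemmas \ref{l_first} and \ref{l_end} show again that we obtain a Boolean system with $\|\Sigma\|\leq1/(2L)$, and that it suffices to prove $\Sigma=0$.

Now $K$ has rank one, so $Kf=\bE_\mu f$ and (\ref{eq_max}) reads $\|e^\varphi\|_\mu\|e^\psi\|_\nu\leq1$. For symmetric $B$ with $\|B\|\leq L/2$, take $G=(1-B/L)^{1/2}$. Then $\varphi=\sca{Bu,u}$ and $\psi=-\sca{(B+B^2(L-B)^{-1})v,v}$. By Jensen's inequality,
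\[\log\|e^{\sca{Bu,u}}\|_\mu\leq-\bE\psi\leq\tr\Sigma B+\frac2L|B|_\Sigma^2,\]
and likewise for $v$. So the system is $(1/L,\theta)$-concentrated for every $\theta>0$, and $\Sigma=0$ by Proposition \ref{p_dense}.
\end{proof}

\section{Hyperreflexivity of ranges}\label{s_hr}

In this section, we return to an arbitrary masa and establish (\ref{eq_main}).

\begin{theorem}\label{t_main}
There is an absolute constant $C$ with the following property. Let $\gamma\geq1$ and let $\Phi$ be a Schur idempotent with $\|\Phi\|\leq\gamma$. Then, for every $T\in\cl B(H)$,
\begin{equation}\label{eq_two}
\|T\|\leq\exp\big(C\gamma\sqrt{\log2\gamma}\,\big)\max\{\alpha(T,\ran\Phi),\,\alpha(T,\ran\Phi^\perp)\},
\end{equation}
and for $T$ of rank one the constant can be replaced by $\exp(C\gamma)$. Consequently,
\[k_c(\ran\Phi)\leq\lambda_c(\Phi)\leq\exp\big(C\gamma\sqrt{\log2\gamma}\,\big),\]
and the same bound holds for $k(\ran\Phi)$ and $\lambda(\Phi)$.
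\end{theorem}

\begin{proof}
Take $P_x$, $Q_y$ and $Z$ as in Lemma \ref{l_disc}. Let $\xi,\eta\in H$ be unit vectors for which the sets $X=\{x:P_x\xi\neq0\}$ and $Y=\{y:Q_y\eta\neq0\}$ are finite. The restriction of $Z$ to $X\times Y$ satisfies (\ref{eq_fact}). Define a real matrix $T_0$ by
\[T_0(y,x)=\frac{\operatorname{Re}\sca{TP_x\xi,Q_y\eta}}{\|P_x\xi\|\,\|Q_y\eta\|},\qquad x\in X,\ y\in Y.\]
Then $\operatorname{Re}\sca{T\xi,\eta}\leq\|T_0\|$.

Suppose that $Z$ is constant on $X'\times Y'$, and put $P=\sum_{x\in X'}P_x$ and $Q=\sum_{y\in Y'}Q_y$. The corresponding compression of $T_0$ has norm at most $\|QTP\|$. According as the constant is $0$ or $1$, we have $Q(\ran\Phi)P=\{0\}$ or $Q(\ran\Phi^\perp)P=\{0\}$. By (\ref{eq_alpha}), $\beta(T_0)$ is at most the maximum in (\ref{eq_two}). So (\ref{eq_two}) follows from Theorem \ref{t_matrix}(i) on taking the supremum over $\xi$ and $\eta$.

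If $T=\sca{\,\cdot\,,\xi_0}\eta_0$, it is enough to use normalised finite truncations of $\xi_0$ and $\eta_0$. Then $T_0$ has rank one, and Theorem \ref{t_matrix}(ii) applies.

Finally, $\alpha(\Phi^\perp(T),\ran\Phi^\perp)=0$ and $\alpha(\Phi^\perp(T),\ran\Phi)=\alpha(T,\ran\Phi)$. Applying (\ref{eq_two}) to $\Phi^\perp(T)$ therefore bounds $\lambda(\Phi)$. The same bound holds for $\Phi\otimes\id$, which is a Schur idempotent of the same norm.
\end{proof}

\begin{corollary}\label{c_mono}
There is an absolute constant $C$ such that every Boolean $m\times n$ matrix of Schur multiplier norm at most $\gamma$ has a constant submatrix with at least $e^{-C\gamma}m$ rows and at least $e^{-C\gamma}n$ columns.
\end{corollary}

\begin{proof}
A non-zero Boolean matrix has Schur multiplier norm at least $1$, so we may assume that $\gamma\geq1$. Apply Theorem \ref{t_matrix}(ii) to the matrix all of whose entries are $1$. We obtain a constant $a\times b$ submatrix with $ab\geq e^{-2C\gamma}mn$, and of course $a\leq m$ and $b\leq n$.
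\end{proof}

For the lower bounds we use \cite[Theorem~1.4]{bht}: \emph{if $\gamma\geq3$ and $n$ is sufficiently large, then there is a Boolean $n\times n$ matrix of Schur multiplier norm at most $\gamma$ with no constant $t\times t$ submatrix for $t>2^{3-\gamma}n$.} This shows at once that Corollary \ref{c_mono}, and with it the rank one case of Theorem \ref{t_main}, is optimal up to the value of $C$.

\begin{proposition}
For every $\gamma\geq3$ there is a Schur idempotent $\Phi$ on a matrix algebra with $\|\Phi\|\leq\gamma+1$ and $k_c(\ran\Phi)\geq k(\ran\Phi)\geq2^{(\gamma-5)/2}/(\gamma+1)$.
\end{proposition}

\begin{proof}
Let $\Psi$ be Schur multiplication by the matrix just described, and let $T$ be the $n\times n$ matrix of ones. For one of the two choices $\Phi\in\{\Psi,\Psi^\perp\}$ we have $\|\Phi^\perp(T)\|\geq n/2$. Since $\Phi^\perp$ vanishes on $\ran\Phi$, it follows that $d(T,\ran\Phi)\geq n/(2(\gamma+1))$. Every constant $a\times b$ submatrix has $ab\leq2^{3-\gamma}n^2$, so $\alpha(T,\ran\Phi)\leq2^{(3-\gamma)/2}n$ by (\ref{eq_alpha}). Both estimates persist for $T\otimes I$ and $\Phi\otimes\id$, and $k\leq k_c$ follows in general by considering $T\otimes I$.
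\end{proof}

\begin{question}
Is $\lambda(\Phi)\leq\exp(C\|\Phi\|)$ for every Schur idempotent $\Phi$? In other words, does Theorem \ref{t_matrix}(ii) hold for matrices of arbitrary rank?
\end{question}

\section{Spans, intersections and tensor products}\label{s_sit}

In this section, we record the estimates that Theorem \ref{t_main} supplies for the preservation results of \cite{elt}. For $\gamma\geq1$, write $\omega(\gamma)=\exp(C\gamma\sqrt{\log2\gamma})$, with $C$ as in that theorem.

\begin{corollary}
Let $\Phi_1\geq\Phi_2\geq\cdots$ be Schur idempotents of norm at most $\gamma$, let $\cl V=\bigcap_n\ran\Phi_n$, and let $\cl U$ be a hyperreflexive masa-bimodule. Then
\[k(\cl U+\cl V)\leq\omega(\gamma)\,k(\cl U),\qquad k(\cl U\cap\cl V)\leq\omega(\gamma)+(1+\omega(\gamma))\,k(\cl U).\]
\end{corollary}

\begin{proof}
By \cite[Theorems 4.5 and 5.2]{elt}, these inequalities hold with $\sup_n\lambda(\Phi_n)$ in place of $\omega(\gamma)$, provided that the supremum is finite. It is at most $\omega(\gamma)$ by Theorem \ref{t_main}.
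\end{proof}

\begin{corollary}
Let $\Phi$ be a Schur idempotent of norm at most $\gamma$, and let $\cl U$ be a completely hyperreflexive space. Then
\[k(\ran\Phi\,\bar\otimes\,\cl U)\leq(\gamma+1)\,\omega(\gamma)+\gamma\,k_c(\cl U).\]
\end{corollary}

\begin{proof}
By \cite[Corollary 6.3 and Remark 6.5]{elt}, the left hand side is at most $\lambda_c(\Phi)\|\Phi^\perp\|+k_c(\cl U)\|\Phi\|$ whenever $\lambda_c(\Phi)$ is finite. Now apply Theorem \ref{t_main}.
\end{proof}

\end{document}
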